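\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{expl}[thm]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coef}{coef}
\numberwithin{equation}{section}

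\title{Solid images of klt singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normal singularity is of klt type as soon as it has a solid algebra of klt type. Solid means that a top local cohomology module is nonzero; one nonzero linear map from the algebra to the base ring is enough. This removes the purity hypothesis from Zhuang's theorem on direct summands. The key is that, along a solid morphism, every divisorial valuation lifts to one whose log discrepancy is no larger.
\end{abstract}

\maketitle

\emph{The ground field $\bk$ is algebraically closed of characteristic zero. Results quoted from sources that work over $\bC$ are used over $\bk$ by the Lefschetz principle.}

\section{Introduction}

Let $f\colon Y=\Spec S\to X=\Spec R$ be a morphism of normal affine varieties, let $d=\dim X$, and let $x\in X$ be a closed point with ideal $\fm$. Following Hochster \cite{Hoc94}, we call $f$ \emph{solid at $x$} if
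\[
H^d_\fm(S)\neq 0 .
\]
Pure morphisms are solid at every point. So is any $f$ with $\Hom_R(S,R)\ne0$, even if no such map has a unit in its image. For $d\ge2$ the condition reads $H^{d-1}(Y\setminus f^{-1}(x),\cO_Y)\neq0$, so it depends only on $Y$ and on the fibre as a set. We show that this condition suffices for the descent of klt singularities.

\begin{thm}\label{thm:main}
Let $f\colon Y\to X$ be a morphism of normal affine varieties which is solid at $x$. If $Y$ is of klt type\footnote{A pair $(X,\Gamma)$, with $\Gamma$ an effective $\bQ$-divisor, is of klt (resp.\ plt, lc) type if locally there is a $\bQ$-divisor $\Gamma'\ge\Gamma$ such that $(X,\Gamma')$ is klt (resp.\ plt, lc). We omit $\Gamma$ when it is zero.}, then $X$ is of klt type near $x$. In particular, if $Y$ is of klt type and $\Hom_R(S,R)\ne0$, then $X$ is of klt type.
\end{thm}

For pure morphisms this is Zhuang's theorem \cite[Theorem 1.1]{Zhu24} (in that case $X$ is automatically normal). His result followed work of Hochster--Roberts \cite{HR74}, Boutot \cite{Bou87}, Schoutens \cite{Sch05} and Braun--Greb--Langlois--Moraga \cite{BGLM24}. It was extended to pairs by Takagi--Yamaguchi \cite{TY} and reproved by Ajit--Apsley \cite{AA}. All of these assume purity. Solidity is strictly weaker, even when $X$ is smooth and $Y$ is a terminal hypersurface (Example \ref{ex:nonpure}). The degree $d$ in the hypothesis cannot be lowered to $d-1$ (Example \ref{ex:sharp}).

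In characteristic zero, solid algebras are known to behave badly: by an example of Roberts \cite{Rob94}, ideals in a regular ring need not be contracted from them. Theorem \ref{thm:main} shows that the Hochster--Roberts theorem nevertheless holds for normal solid subrings. It can also be read as a vanishing theorem.

\begin{cor}\label{cor:vanishing}
Let $X=\Spec R$ be a normal affine variety of dimension $d$ which is not of klt type at $x$ \textup{(}for instance, not Cohen--Macaulay at $x$\textup{)}. Then:
\begin{enumerate}
\item $H^d_\fm(S)=0$ for every regular Noetherian $R$-algebra $S$.
\item If $\bk=\bC$ and $f\colon Y\to X$ is any morphism from a smooth affine variety, then $H^i(Y\setminus f^{-1}(x),\bC)=0$ for all $i\ge \dim Y+d-1$.
\end{enumerate}
\end{cor}

Our proof also treats pairs. Let $\Delta$ on $Y$ and $\Gamma$ on $X$ be effective $\bQ$-divisors. We say that $\Delta$ \emph{lies above} $\Gamma$ if
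\begin{equation}\label{eq:above}
1-\coef_Q\Delta\le e_Q\,(1-\coef_P\Gamma)
\end{equation}
whenever a prime divisor $Q\subseteq Y$ dominates a prime divisor $P\subseteq X$, where $e_Q$ is the multiplicity of $Q$ in $f^{-1}(P)$. This holds if $\Delta$ is at least the pullback of $\Gamma$ over the smooth locus of $X$. For a divisorial valuation $v$ on $X$, we use the log discrepancy of de Fernex--Hacon \cite{dFH09}:
\[
A_{X,\Gamma}(v)=\sup\{A_{X,\Gamma'}(v) : \Gamma'\ge\Gamma,\ K_X+\Gamma' \text{ is $\bQ$-Cartier}\}.
\]
It is the usual log discrepancy when $K_X+\Gamma$ is $\bQ$-Cartier.

\begin{thm}\label{thm:pairs}
Let $f\colon Y\to X$ be a morphism of normal affine varieties which is solid at $x$, and let $\Delta$ lie above $\Gamma$.
\begin{enumerate}
\item If $(Y,\Delta)$ is of klt \textup{(}resp.\ plt\textup{)} type, then so is $(X,\Gamma)$ near $x$.
\item If $(Y,\Delta)$ is of lc type, then $A_{X,\Gamma}(v)\ge0$ for every divisorial valuation $v$ whose centre contains $x$. If moreover $K_X+\Gamma$ is $\bQ$-Cartier or $X$ is of klt type, then $(X,\Gamma)$ is of lc type near $x$.
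\end{enumerate}
\end{thm}

For pure $f$ and $\Delta=f^*\Gamma$, compare (1) with \cite[Theorem 2.10]{Zhu24} and \cite[Corollary 1.3]{TY}, and (2) with the cases treated in \cite{GM} and \cite[Theorem 1.4]{TY}. We do not prove that lc type descends along solid morphisms without the last assumption in (2); see Question \ref{q:lc}.

Zhuang asks at the end of \cite{Zhu24} for a local canonical bundle formula for pure morphisms. The next theorem, from which the others follow, is the inequality one would want from such a formula. It needs only solidity.

\begin{thm}\label{thm:lift}
Let $f\colon Y\to X$ be a morphism of normal affine varieties which is solid at $x$, and let $\Delta$ lie above $\Gamma$. Assume that $K_Y+\Delta$ is $\bQ$-Cartier and that $(Y,\Delta)$ is lc over the generic point of $X$. Then every divisorial valuation $v$ on $X$ whose centre contains $x$ extends to a divisorial valuation $w$ on $Y$ with
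\[
A_{Y,\Delta}(w)\le A_{X,\Gamma}(v).
\]
\end{thm}

The proof does not go through Boutot's theorem or through characteristic $p$. We compactify the generic fibre of $f$ to a stable pair, extend it to a stable family, and use that the relative log canonical divisor of this family is nef. A nonzero functional on $S$ turns relative $m$-canonical forms into sections of $-m(K_X+\Gamma)$. Its failure to be a splitting costs an error independent of $m$, which disappears in the limit. Descending singularities by semipositivity is a familiar idea for proper fibrations; see \cite{Amb05,FG12}.

\section{Proof}

\subsection{Solid morphisms and log discrepancies}

Write $K=\bk(X)$ and $L=\bk(Y)$. Let $\hR$ be the completion of $R_\fm$, which is a normal domain. The following is essentially contained in \cite[\S2]{Hoc94}.

\begin{lem}\label{lem:solid}
The morphism $f$ is solid at $x$ if and only if there is an $R$-linear map $\varphi\colon S\to\hR$ with $\varphi(1)\ne0$. In this case $f$ is dominant, and there is a point $y\in Y$ such that $f$ remains solid at $x$ on every principal open neighbourhood of $y$.
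\end{lem}

\begin{proof}
Since $H^d_\fm$ is right exact, $H^d_\fm(S)=S\otimes_RH^d_\fm(R)$. Its Matlis dual is therefore $\Hom_R(S,\omega_{\hR})$. As $\omega_{\hR}$ is isomorphic to a nonzero ideal of $\hR$, solidity is equivalent to $\Hom_R(S,\hR)\neq0$. Precomposing with multiplication by an element of $S$, we can arrange $\varphi(1)\ne0$. The kernel of $R\to S$ kills $\varphi(1)$, so it is zero. For $y$, take any point in the support of the $S$-module $H^d_\fm(S)$.
\end{proof}

The formula for $H^d_\fm(S)$ also shows that pure morphisms are solid. Whenever we shrink $Y$ below, we do so around this point $y$.

Let $\omega\neq0$ be a rational $r$-canonical form on a function field, and let $w=c\cdot\ord_F$ be a divisorial valuation. Put
\[
A_\omega(w)=c\Bigl(1+\frac1r\ord_F\omega\Bigr).
\]
By the Hurwitz formula, this number does not change if we pull $\omega$ back to a finite field extension and replace $w$ by an extension of it. If $w$ has a centre on a normal model $W$ and $K_W+\Theta$ is $\bQ$-Cartier, then
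\begin{equation}\label{eq:A}
A_{W,\Theta}(w)=A_\omega(w)-w\Bigl(\frac1r\dv_W\omega+\Theta\Bigr).
\end{equation}

Fix a rational $d$-form $\eta$ on $X$ such that $K_X:=\dv_X\eta$ is effective. For $m\ge1$, set
\[
I_m=\{u\in R:\dv u\ge m(K_X+\Gamma)\},\qquad \lambda(v)=\inf_m\frac{v(I_m)}{m}.
\]
Each nonzero $u\in I_m$ gives a divisor $\Gamma'=\frac1m\dv u-K_X\ge\Gamma$ with $K_X+\Gamma'$ $\bQ$-Cartier. Conversely, if $\Gamma'\geq\Gamma$ and $m(K_X+\Gamma')$ is Cartier, then its ideal is contained in $I_m$. Hence \eqref{eq:A} gives
\begin{equation}\label{eq:lambda}
A_{X,\Gamma}(v)=A_\eta(v)-\lambda(v).
\end{equation}

\subsection{A compactification}

We use the following theorem of Hacon--Xu \cite[Theorem 1.1]{HX13}. Let $(W,\Theta)$ be a dlt pair, projective over a normal variety $U$. If it has a good minimal model over an open set $U^\circ\subseteq U$, and every stratum of $\lfloor\Theta\rfloor$ meets the preimage of $U^\circ$, then it has a good minimal model over $U$.

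\begin{lem}\label{lem:compactify}
Let $f$ be dominant and let $(Y,\Delta)$ be lc over the generic point of $X$. Suppose that $\dv_Y\Omega=-r\Delta$ for a rational $r$-canonical form $\Omega$. Let $v=\ord_{E_0}$ be a divisorial valuation on $X$. Let $\alpha$ be a real number such that $A_{Y,\Delta}(w)>\alpha$ for all divisorial valuations $w$ on $Y$ extending $v$.

Then there are a rational number $t>\alpha$ and a nonzero $h\in S$ such that $\omega=\Omega/h^r$ has the following properties.
\begin{enumerate}
\item $A_\omega(w)\ge t$ for every divisorial valuation $w$ of $L$ extending $v$, whether or not it has a centre on $Y$.
\item There are a dense open set $X^\circ\subseteq X$ and an lc pair $(Z,\Theta)$, projective over $X^\circ$ and containing $Y^\circ=f^{-1}(X^\circ)$ as a dense open set, such that $\frac1r\dv_Z\omega+\Theta$ is effective, ample over $X^\circ$, and disjoint from $Y^\circ$.
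\end{enumerate}
\end{lem}

\begin{proof}
Embed $Y$ in $\bA^n_X$. Let $\overline Y$ be the normalization of its closure in $\bP^n_X$, and let $D$ be the pullback of the hyperplane at infinity. Then $D$ is ample, basepoint free, and has support $\overline Y\setminus Y$. Let $X'\to X$ be a projective resolution on which $E_0$ is a divisor. Choose a projective resolution $p\colon Y'\to\overline Y$ such that $q\colon Y'\to X'$ is a morphism and the divisors
\[
\Xi:=-\tfrac1r\dv_{Y'}\Omega,\qquad p^*D,\qquad q^*E_0
\]
together have snc support.

Choose $X^\circ$ over which $(Y,\Delta)$ is lc, and work over $X^\circ$ for this paragraph. Let $\Delta'$ be the part of $\Xi$ consisting of the components that have positive coefficient and are not contained in $p^*D$. Then $(Y',\Delta')$ is dlt. Over $Y^\circ$, the divisor $K_{Y'}+\Delta'-p^*(K_Y+\Delta)$ is effective and exceptional. So $(Y',\Delta')$ has a good minimal model over $Y^\circ$ \cite[Theorem 1.8]{Bir12}, with log canonical model $Y^\circ$. By the snc condition, no stratum of $\lfloor\Delta'\rfloor$ lies in $p^*D$. The theorem of Hacon--Xu thus gives a log canonical model $(Z,\Delta_Z)$ over $\overline Y|_{X^\circ}$, which equals $(Y,\Delta)$ over $Y^\circ$. The divisor
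\[
G=\tfrac1r\dv_Z\Omega+\Delta_Z
\]
is ample over $\overline Y|_{X^\circ}$ and is supported on the pullback $D_Z$ of $D$.

Let $F$ be a component of $q^*E_0$, of multiplicity $e_F$, which dominates $E_0$ and is not contained in $p^*D$. Then $e_F^{-1}\ord_F$ is a valuation on $Y$ extending $v$, so $A_\Omega(\ord_F)>\alpha e_F$. Choose a rational $t>\alpha$ with $A_\Omega(\ord_F)\ge te_F$ for these finitely many $F$. Next choose an integer $\rho>0$ so large that
\begin{itemize}
\item $G+\rho D_Z$ is effective and ample over $X^\circ$, and
\item $\Xi+tq^*E_0-\rho p^*D$ has coefficient at most $1$ along each component of $p^*D$.
\end{itemize}
Let $h$ be a general polynomial of degree $\rho$ in the coordinates of $\bA^n$. Then $H=\dv_{\overline Y}h+\rho D$ is a general member of a basepoint free linear system.

Let $\Theta$ be the sum of $\Delta_Z$ and the pullback of $H$. By Bertini's theorem $(Z,\Theta)$ is lc, and $\frac1r\dv_Z\omega+\Theta=G+\rho D_Z$. This proves (2).

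For (1), consider
\[
-\tfrac1r\dv_{Y'}\omega+tq^*E_0=\Xi+tq^*E_0-\rho p^*D+p^*H,
\]
which has snc support. Its coefficients are at most $1$ over the generic point of $E_0$. Indeed, for components of $p^*D$ and $p^*H$ this holds by construction. For the other components dominating $E_0$ it holds by the choice of $t$, and for the other components dominating $X$ it holds because $(Y,\Delta)$ is lc over the generic point. If $w$ extends $v$, then its centre on $Y'$ lies over the generic point of $E_0$ and $w(q^*E_0)=1$. Hence $A_\omega(w)-t\ge0$.
\end{proof}

\subsection{Stable families}

We need the properness of the moduli of stable pairs and the semipositivity theorem for stable families, in the following form.

\begin{thm}\label{thm:stable}
Let $(Z,\Theta)$ be an lc pair, projective and surjective over a dense open set $X^\circ\subseteq X$, with $K_Z+\Theta$ ample over $X^\circ$. Let $v$ be a divisorial valuation on $X$. Then there are a smooth variety $T$, a projective generically finite surjection $T\to X$, a projective morphism $g\colon\cZ\to T$, and an effective $\bQ$-divisor $\cD$ on $\cZ$, with the following properties.
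\begin{enumerate}
\item The generic fibre of $(\cZ,\cD)$ is the base change to $\bk(T)$ of the generic fibre of $(Z,\Theta)$.
\item $\cZ$ is a disjoint union of normal varieties, $g$ is flat with reduced fibres, and every component of $\cD$ dominates $T$.
\item For every prime divisor $E\subseteq T$, the pair $(\cZ,\cD+g^*E)$ is lc over the generic point of $E$.
\item $K_{\cZ/T}+\cD$ is $\bQ$-Cartier, $g$-ample, and nef over $X$.
\item For some prime divisor $E\subseteq T$, a multiple of $\ord_E$ extends $v$.
\end{enumerate}
\end{thm}

Here is how this is obtained from the literature. After a finite extension of $K$, the generic fibre is a disjoint union of geometrically integral stable pairs. The moduli stack of stable pairs is a proper Deligne--Mumford stack and has a finite cover by a projective scheme; see \cite[Theorem 8.2]{Kol23} and \cite{KP17}. So these pairs extend to stable families over a smooth projective alteration $\overline T$ of a compactification of $X$. Stable families pull back to stable families, so we may blow up $\overline T$ to achieve (5). Properties (2) and (3), and the first two assertions of (4), hold for any stable family with normal generic fibre over a smooth base. The relative log canonical divisor of a stable family over a normal projective base is nef by Fujino's theorem \cite{Fuj18}; see \cite[\S2.5]{PX17}. Finally, take $T$ to be the preimage of $X$. In relative dimension zero, $\cZ$ is just a disjoint union of copies of $T$.

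\subsection{Lifting valuations}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
We may rescale $v$ so that $v=\ord_{E_0}$. After shrinking $Y$, we may assume that $\dv_Y\Omega=-r\Delta$ for some rational $r$-canonical form $\Omega$. Let $\varphi\colon S\to\hR$ be as in Lemma \ref{lem:solid}. Put $\alpha=A_{X,\Gamma}(v)$, and suppose that the required $w$ does not exist. Lemma \ref{lem:compactify} gives $t>\alpha$, $h$, $\omega$ and $(Z,\Theta)$. Apply Theorem \ref{thm:stable} to obtain $g\colon(\cZ,\cD)\to T$.

Let $K'=\bk(T)$. The total ring of fractions of $\cZ$ is $L'=L\otimes_KK'$. Let $R'$ be the integral closure of $R$ in $K'$, and $S'$ that of $S$ in $L'$. The ring $S\otimes_RK'$ is normal, because it is finite \'etale over $S\otimes_RK$. It therefore equals $S'\otimes_RK$.

Pull back $\omega$ to $\cZ$ and $\eta$ to $T$, and define
\[
\Lambda=\frac1r\dv_\cZ\omega+\cD-g^*\dv_T\eta\ \sim_\bQ\ K_{\cZ/T}+\cD .
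\]
For sufficiently divisible $m$, let $M_m=H^0(\cZ,m\Lambda)\subseteq L'$. On the generic fibre, $\Lambda$ is effective and disjoint from $\Spec(S\otimes_RK')$, by Lemma \ref{lem:compactify}(2). In particular,
\[
M_m\subseteq S\otimes_RK' .
\]

\smallskip
\noindent\emph{Step 1: $M_m$ is large at $v$.}
Choose $E\subseteq T$ such that $v'=\frac1e\ord_E$ extends $v$. Let $V=\cO_{T,E}$, with uniformizer $\pi$. A component $F$ of $g^*E$ has multiplicity one, so $\frac1e\ord_F$ restricts to a divisorial valuation of $L$ extending $v$. By Lemma \ref{lem:compactify}(1),
\[
\coef_F\Lambda=A_\omega(\ord_F)-A_\eta(\ord_E)\ge e\,(t-A_\eta(v)).
\]
The horizontal part of $\Lambda$ is effective. Hence $\pi^{me(A_\eta(v)-t)}$ lies in the stalk of $g_*\cO_\cZ(m\Lambda)$ at $E$.

Fix an effective ample divisor $N$ on $T$ not containing $E$, and a nonzero $c_1\in R$ with $\dv_Tc_1\ge N$. Fix a rational $\varepsilon>0$ with
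\[
\delta:=t-\alpha-\varepsilon\, v(c_1)>0 .
\]
By Theorem \ref{thm:stable}(4), $\Lambda+\varepsilon g^*N$ is ample over the affine variety $X$. A multiple of it embeds $\cZ$ in some $\bP^n_X$, and hence in $\bP^n_T$. By Serre's theorem for the latter embedding, $g_*\cO_\cZ(m\Lambda)\otimes\cO_T(m\varepsilon N)$ is globally generated for all sufficiently large and divisible $m$. Multiplication by $c_1^{m\varepsilon}$ sends its global sections into $M_m$. Therefore
\begin{equation}\label{eq:large}
c_1^{m\varepsilon}\,\pi^{me(A_\eta(v)-t)}\in V\cdot M_m .
\end{equation}

\smallskip
\noindent\emph{Step 2: $M_m$ is small along the divisors of $X$.}
Let $J_m\subseteq R'$ be the divisorial ideal of the pullback of $m(K_X+\Gamma)$ to $\Spec R'$. We claim that
\begin{equation}\label{eq:small}
M_m\subseteq J_m\,S'_\fp\qquad\text{for every height one prime }\fp\subseteq R',
\end{equation}
where $S'_\fp=S'\otimes_{R'}R'_\fp$.

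Since $T\to\Spec R'$ is proper and birational, $\fp$ corresponds to a prime divisor $E_\fp\subseteq T$. It lies over a prime divisor $P\subseteq X$, say $\ord_{E_\fp}|_K=b\cdot\ord_P$. The ring $S'_\fp$ is normal, and it becomes $S\otimes_RK'$ after inverting a uniformizer of $R'_\fp$. So it suffices to prove
\begin{equation}\label{eq:goal}
w'(s)\ge mb\cdot\coef_P(K_X+\Gamma)
\end{equation}
for $s\in M_m$, where $w'$ is the valuation of a height one prime of $S'$ over $\fp$, scaled so that it extends $\ord_{E_\fp}$.

As $S'$ is finite over $S$, we have $w'|_L=\frac{b}{e_Q}\ord_Q$ for a prime divisor $Q\subseteq Y$ dominating $P$. Using $h\in S$ and \eqref{eq:above}, we get
\[
A_\omega(w')\le A_\Omega(w')=\frac b{e_Q}(1-\coef_Q\Delta)\le b\,(1-\coef_P\Gamma).
\]
The centre of $w'$ on $\cZ$ lies over the generic point of $E_\fp$. So Theorem \ref{thm:stable}(3) gives $A_{\cZ,\cD}(w')\ge1$. Now by \eqref{eq:A},
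\begin{align*}
w'(\Lambda)&=A_\omega(w')-A_{\cZ,\cD}(w')-\ord_{E_\fp}\eta\\
&\le A_\omega(w')-A_\eta(\ord_{E_\fp})\\
&\le b\,(1-\coef_P\Gamma)-b\,(1+\coef_PK_X)=-b\cdot\coef_P(K_X+\Gamma).
\end{align*}
Since $w'(s)\ge-m\,w'(\Lambda)$, this proves \eqref{eq:goal}, and hence \eqref{eq:small}.

We also note that
\begin{equation}\label{eq:J}
v'(J_m)\ge m\lambda(v).
\end{equation}
Indeed, let $u\in J_m$. The $j$-th elementary symmetric function $a_j$ of the conjugates of $u$ over $K$ lies in $I_{mj}$. Thus $v'(u)\ge\min_j v(a_j)/j\ge m\lambda(v)$.

\smallskip
\noindent\emph{Step 3: applying the functional.}
The ring $S'$ is finite over its subring $S\cdot R'$, and the two agree after tensoring with $K$. Choose a nonzero $c_2\in R$ with $c_2S'\subseteq S\cdot R'$; it does not depend on $m$. Extend $\varphi$ to a $K'$-linear map
\[
\varphi\colon S\otimes_RK'\to\hR\otimes_RK'.
\]
Since $\hR$ is flat over $R$, we may regard $\hR\otimes_RM$ as a submodule of the target for every $R$-submodule $M\subseteq K'$. By \eqref{eq:small}, $\varphi(c_2M_m)\subseteq\hR\otimes_R(J_m)_\fp$ for every $\fp$. The map $K'/J_m\to\bigoplus_\fp K'/(J_m)_\fp$ is injective, and it stays injective after tensoring with $\hR$. Hence $\varphi(c_2M_m)\subseteq\hR\otimes_RJ_m$. Together with \eqref{eq:large}, this gives
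\[
c_2\,c_1^{m\varepsilon}\,\pi^{me(A_\eta(v)-t)}\,\varphi(1)\in\hR\otimes_RJ_mV .
\]
Put $W=\hR\otimes_RV$. By \eqref{eq:J} and \eqref{eq:lambda}, we obtain $\varphi(1)\in\pi^{n_m}W$ for an integer $n_m$ with
\[
\frac{n_m}e\ge m\bigl(\lambda(v)-A_\eta(v)+t-\varepsilon v(c_1)\bigr)-v(c_2)=m\delta-v(c_2).
\]
Letting $m\to\infty$, we conclude that $\varphi(1)\in\bigcap_n\pi^nW$.

The ring $W$ is Noetherian, being essentially of finite type over $\hR$. By Krull's intersection theorem, $(1-\pi a)\varphi(1)=0$ for some $a\in W$. Now $W\subseteq\hR\otimes_RK'$, which is a free module over the domain $\hR\otimes_RK$. So $\varphi(1)$ is a nonzerodivisor in $W$, and $\pi$ is a unit of $W$. On the other hand, the centre of $v$ contains $x$, so $V$ is an $R_\fm$-algebra and $V\to W$ is faithfully flat. This is a contradiction.
\end{proof}

\subsection{From valuations to boundaries}

Positivity of $A_{X,\Gamma}$ on each divisorial valuation does not by itself produce a klt boundary, so we need uniform convergence in the definition of $\lambda$. This is a standard application of asymptotic multiplier ideals, in the spirit of \cite{ELS01}. For $m\ge2$ with $m\Gamma$ integral, put
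\[
A_m(v)=A_\eta(v)-\frac{v(I_m)}m .
\]

\begin{lem}\label{lem:uniform}
There is a nonzero $c\in R$ such that $A_m(v)\ge A_{X,\Gamma}(v)-v(c)/m$ for all such $m$ and all divisorial valuations $v$ on $X$.
\end{lem}

\begin{proof}
Let $X'\to X$ be a projective resolution and let $\fa_j=I_j\cO_{X'}$. Let $\fb_m$ be the $m$-th asymptotic multiplier ideal of this graded sequence, so that $\fb_m=\mathcal J(\fa_{lm}^{1/l})$ for sufficiently divisible $l$. Subadditivity gives $\fa_{jm}\subseteq\fb_m^j$ for all $j$ \cite[\S11.2]{Laz04}. Hence $v(\fb_m)\le m\lambda(v)$.

Fix a very ample divisor $N$ on $X'$, an effective divisor $G\sim K_{X'}+(d+1)N$, and a nonzero $c\in R$ with $\dv_{X'}c\ge G$. The ideals $\fa_j$ are globally generated. So by Nadel vanishing and Castelnuovo--Mumford regularity over $X$, the sheaf $\fb_m\otimes\cO_{X'}(G)$ is globally generated \cite[\S9.4]{Laz04}. Along a prime divisor $P$ of $X$, the ideal $\fb_m$ has order $m\cdot\coef_P(K_X+\Gamma)$, so $H^0(X',\fb_m)\subseteq I_m$. Multiplication by $c$ sends $H^0(X',\fb_m\otimes\cO_{X'}(G))$ into $H^0(X',\fb_m)$. Therefore $c\,\fb_m\subseteq\fa_m$, and $v(I_m)\le v(c)+m\lambda(v)$. Now use \eqref{eq:lambda}.
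\end{proof}

\begin{lem}\label{lem:bertini}
Fix $m\geq 2$ with $m\Gamma$ integral, and let $v$ range over the divisorial valuations whose centre contains $x$.
\begin{enumerate}
\item If $A_m(v)>0$ \textup{(}resp.\ $\ge0$\textup{)} for all $v$, then $(X,\Gamma)$ is of klt \textup{(}resp.\ lc\textup{)} type near $x$.
\item If $A_m(v)\ge0$ for all $v$, with equality only for valuations given by prime divisors of $X$, then $(X,\Gamma)$ is of plt type near $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a resolution $X'\to X$ such that $I_m\cO_{X'}=\cO_{X'}(-F)$ and $\Xi=\frac1mF-\dv_{X'}\eta$ has snc support. Then $A_m$ is the log discrepancy function of $(X',\Xi)$. Shrink $X$ so that the image of every stratum of $\Xi$ contains $x$. In case (1), the coefficients of $\Xi$ are $<1$ (resp.\ $\le1$). In case (2) they are $\le1$, and the components with coefficient $1$ are non-exceptional and pairwise disjoint.

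Let $u$ be a general $\bk$-linear combination of generators of $I_m$, and put $\Gamma'=\frac1m\dv u-K_X\ge\Gamma$. The crepant pullback of $\Gamma'$ is $\Xi+\frac1mM$, where $M$ is smooth and transversal to $\Xi$. As $m\ge2$, the pair $(X,\Gamma')$ is klt, lc or plt, respectively.
\end{proof}

\subsection{The klt case}

\begin{proof}[Proof of Theorem \ref{thm:main} and of the klt case of Theorem \ref{thm:pairs}]
Theorem \ref{thm:main} is the case $\Delta=\Gamma=0$. Condition \eqref{eq:above} is preserved if we shrink $Y$ or enlarge $\Delta$, so we may assume that $(Y,\Delta)$ is klt. Let $c$ be as in Lemma \ref{lem:uniform}. Choose $m\ge2$ such that $m\Gamma$ is integral and $(Y,\Delta+\frac1m\dv_Yc)$ is klt. Given $v$ whose centre contains $x$, let $w$ be the extension provided by Theorem \ref{thm:lift}. Then
\[
A_m(v)\ge A_{X,\Gamma}(v)-\frac{v(c)}m\ge A_{Y,\Delta}(w)-\frac{w(c)}m>0 .
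\]
We conclude by Lemma \ref{lem:bertini}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vanishing}]
(1) If $S$ is smooth over $\bk$, apply Theorem \ref{thm:main} to each component of $\Spec S$. In general, $S$ is a filtered colimit of smooth $\bk$-algebras $S_i$ by Popescu's theorem \cite{Pop86}. The map $R\to S$ factors through some $S_i$, and $H^d_\fm(S)=S\otimes_{S_i}H^d_\fm(S_i)=0$.

(2) Note that $d\ge2$, since $X$ is singular. Put $U=Y\setminus f^{-1}(x)$. By (1), $H^d_\fm(M)=M\otimes_SH^d_\fm(S)=0$ for every $S$-module $M$. Hence $H^j(U,\Omega^p_U)=0$ for all $j\ge d-1$ and all $p$. The claim follows from the Hodge--de Rham spectral sequence and Grothendieck's comparison theorem.
\end{proof}

\subsection{The plt and lc cases}

If $X$ is of klt type, then the section ring of any Weil divisor on $X$ is finitely generated; this follows from \cite{BCHM10}, see \cite[Lemma 2.5]{Zhu24}. In that case, and also when $K_X+\Gamma$ is $\bQ$-Cartier, there is an $m\ge2$ with $m\Gamma$ integral and $I_{jm}=I_m^j$ for all $j$. For such $m$,
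\begin{equation}\label{eq:fg}
A_m=A_{X,\Gamma}.
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:pairs}]
In part (2) we may assume that $(Y,\Delta)$ is lc. The first assertion then follows from Theorem \ref{thm:lift}, and the second from \eqref{eq:fg} and Lemma \ref{lem:bertini}.

In the plt case we may assume that $(Y,\Delta)$ is plt. We can remove any set $\Sigma$ of components from $\lfloor\Delta\rfloor$, as follows. Since $S$ is a normal domain, there is $u\in L$ with simple poles along the members of $\Sigma$, no other poles, and no zero along the remaining components of $\lfloor\Delta\rfloor$. For small rational $\varepsilon>0$, the divisor $\Delta+\varepsilon\dv u$ is effective. On a log resolution one sees that $(Y,\Delta+\varepsilon\dv u)$ is plt, and that its components of coefficient one are those of $\lfloor\Delta\rfloor$ not in $\Sigma$. Coefficients decrease only along $\Sigma$.

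Taking all components shows that $Y$ is of klt type. By Theorem \ref{thm:main}, after shrinking we may assume that $X$ is of klt type, so \eqref{eq:fg} holds. Next let $\Sigma$ consist of the components whose image in $X$ has codimension at least two. These do not occur in \eqref{eq:above}. So we may assume that every component of $\lfloor\Delta\rfloor$ dominates either $X$ or a divisor of $X$.

Let $v$ be a divisorial valuation whose centre contains $x$. Theorem \ref{thm:lift} gives an extension $w$ with $A_m(v)\ge A_{Y,\Delta}(w)\ge0$. If $A_m(v)=0$, then $w$ is given by a component of $\lfloor\Delta\rfloor$. As $v$ is nontrivial, this component dominates a divisor of $X$, which is then the centre of $v$. Lemma \ref{lem:bertini}(2) finishes the proof.
\end{proof}

\subsection{Examples and a question}

Our first example shows that Theorem \ref{thm:main} applies to morphisms which are not pure. It is a variant of Roberts's example \cite{Rob94}, whose total space is not klt. Closely related derivations appear in work on Hilbert's fourteenth problem \cite{Kur04}.

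\begin{expl}\label{ex:nonpure}
Let $R=\bk[x_1,\dots,x_4]$, let $\theta=x_1x_2x_3x_4$, and let
\[
S=R[u_1,\dots,u_4]\big/\bigl(u_1x_1^2+\dots+u_4x_4^2-\theta\bigr).
\]
The hypersurface $Y=\Spec S$ is singular exactly along $\{x_1=\dots=x_4=0\}$, where it has multiplicity two. Blowing up this linear space resolves $Y$, with one exceptional divisor of discrepancy $3-2=1$. So $Y$ is terminal. The map $R\to S$ is not pure, since $\theta$ lies in $(x_1^2,\dots,x_4^2)S$ but not in $(x_1^2,\dots,x_4^2)R$.

To see that it is solid, consider the derivation $\partial=\sum_ix_i^2\,\partial/\partial\xi_i$ of $R[\xi_1,\dots,\xi_4]$. We construct polynomials $\Phi_j$, of degree $2j+1$ in $x$ and degree $j$ in $\xi$, such that
\[
\Phi_0=x_1,\qquad\partial\Phi_{j+1}=\theta\,\Phi_j .
\]
Put $z_i=x_i^2$. On $\bk[z,\xi]$, the derivation $\partial$ is the raising operator of an $\mathfrak{sl}_2$-action in which bidegree $(a,b)$ has weight $a-b$. So every element of bidegree $(a,b)$ with $a>b$ is the image of an element of bidegree $(a-1,b+1)$. Now $\theta\Phi_j$ has odd degree $2j+5$ in $x$. It is thus a sum of terms $\mu\cdot P(z,\xi)$, where $\mu$ is a squarefree monomial in $x$ of degree $1$ or $3$ and $P$ has bidegree $(a,j)$ with $a\ge j+1$. Hence $\Phi_{j+1}$ exists.

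Let $\Phi=\sum_j\Phi_j\in R[[\xi]]$, so that $\partial\Phi=\theta\Phi$. The $R$-linear map
\[
R[u]\to R,\qquad u^\beta\mapsto\frac{\partial^{|\beta|}\Phi}{\partial\xi^\beta}\Big|_{\xi=0}
\]
kills every multiple of $\sum u_ix_i^2-\theta$. It therefore defines $\varphi\colon S\to R$ with $\varphi(1)=x_1\neq0$.
\end{expl}

\begin{expl}\label{ex:sharp}
Let $X_0$ be the affine cone over a smooth plane cubic. By Jouanolou's trick, there is an affine space bundle $Y_0$ over the blowup of the vertex such that $Y_0$ is affine. For $d\ge2$ let
\[
f\colon Y=Y_0\times\bA^{d-2}\to X=X_0\times\bA^{d-2},
\]
and let $x$ be a point over the vertex. Then $Y$ is smooth and $f$ is surjective. The fibre $f^{-1}(x)$ has codimension $d-1$, so $H^{d-1}_\fm(S)\ne0$. But $X$ is not of klt type at $x$.
\end{expl}

The other hypotheses of Theorem \ref{thm:main} are needed as well, because every finite surjection satisfies $\Hom_R(S,R)\neq0$. Normalization maps show that $X$ must be assumed normal. In characteristic $p\ge5$, the quotient of $\bA^3$ by $\bZ/p$ acting through a single Jordan block is factorial and not lc \cite{Yas19}, so characteristic zero is essential.

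What remains is the log canonical case in full generality.

\begin{que}\label{q:lc}
Let $f\colon Y\to X$ be a morphism of normal affine varieties which is solid at $x$, and let $Y$ be of lc type. Is $X$ of lc type near $x$?
\end{que}

By Theorem \ref{thm:pairs} and Lemma \ref{lem:uniform}, we have $A_m(v)\ge-v(c)/m$ for every $m\ge2$ and every $v$ whose centre contains $x$. A positive answer requires removing this error term for one value of $m$. Our argument does so when the anticanonical ring of $X$ is finitely generated, but this can fail for singularities of lc type \cite[Example 2.12]{Zhu24}.

\end{document}
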